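\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sot}{\ensuremath{\mathrm{S}^1_2}\xspace}
\newcommand{\Stt}{\ensuremath{\mathrm{S}^2_2}\xspace}
\newcommand{\Ax}{\ensuremath{\mathrm{Ax}}\xspace}
\newcommand{\PET}{\ensuremath{\mathbf{PET}}\xspace}
\newcommand{\QF}{\ensuremath{\mathbf{QF}}\xspace}
\newcommand{\DCons}{\ensuremath{\mathrm{DCons}}\xspace}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eval}[1]{\llbracket {#1} \rrbracket}
\newcommand{\apprx}{\sqsubseteq}
\newcommand{\compat}{\mathbin{\triangle}}
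\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\suc}{s}

\title[Consistency of DAG-like equational reasoning]{On proving consistency of DAG-like equational reasoning in Bounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We study induction-free equational derivations in which a derived equation may be used any number of times.
  We show that \Sot proves the consistency of such DAG-like derivations from arbitrary recursive definitions, terminating or not.
  This settles a problem left open by Beckmann in 2002, of which only a well-founded case was known.
  The proof applies uniformly to all orthogonal axiom systems, including combinatory logic, and extends to propositional logic and tree-like substitution.
  It uses finite models which record, in place of long approximate values, how far one term lags behind another.
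\end{abstract}

\maketitle

\section{Introduction}

Consistency statements are natural candidates for separating the theories $\mathrm{S}^i_2$ of Bounded Arithmetic~\cite{Buss}.
However, most of them are unprovable in all of these theories, even when only proofs with bounded formulas are considered~\cite{Pudlak}.
This has led to the question of which weak calculi can be shown consistent by feasible reasoning at all.

Equational calculi without induction lie close to the border.
Buss and Ignjatovi\'c~\cite{BI} showed that \Sot does not prove the consistency of an induction-free variant of Cook's PV~\cite{Cook} which has propositional logic, substitution and additional algebraic axioms.
Takeuti conjectured that the consistency of reasoning with closed equations from recursive definitions is already unprovable in Bounded Arithmetic, see~\cite{CK}.
Beckmann~\cite{Beckmann} refuted this: \Sot proves the consistency of tree-like derivations from any \emph{nice} set of recursive axioms.
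A substitution rule was then added by Yamagata~\cite{Yamagata18}, working in \Stt, and by Beckmann and Yamagata~\cite{BY}, working in \Sot.

All three positive results concern derivations which are trees.
Beckmann left open whether his theorem holds for \emph{DAG-like} derivations, in which an equation, once derived, can be used repeatedly.
Yamagata~\cite{Yamagata26} recently gave a partial answer.
He proved it for definitions by composition and primitive recursion on notation which depend on each other in a well-founded way.
For these definitions he also treated DAG-like propositional logic, and tree-like propositional logic with substitution.
His proof relies on a path order in which all axioms decrease.
No such order exists for nice axioms in general, as they can define every partial recursive function.

In this paper we answer Beckmann's question in full, and for a larger class of axioms.
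We show that \Sot proves the following single sentence (Corollary~\ref{cor:main}):
\begin{quote}
  For every orthogonal set of axioms, no DAG-like equational derivation ends in an equation between two different normal forms.
\end{quote}
There is no termination assumption, and terms may be written with shared subterms.
Every nice set of axioms is orthogonal, and so are the axioms of combinatory logic.
The result persists if we add propositional logic, axioms stating that constructors are injective and have disjoint ranges, and a substitution rule whose applications are arranged in a tree (Corollary~\ref{cor:qf}).
This contains the consistency theorems of \cite{Beckmann,Yamagata18,BY,Yamagata26}.
We make no claim about derivations in which one line is used under several different substitutions.

Our method has a parallel in that of Beckmann and Yamagata~\cite{BY}.
They interpret terms by approximate values, and build a finite model for a given derivation by a sequence of updates.
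Their soundness theorem says that each side of a derived equation catches up with the approximate value of the other side, after a number of updates bounded by the length of the derivation.
For DAG-like derivations this number can be exponential, and so can the length of the values.
We store only a bound on how far one side is behind, in binary, and call it the \emph{lag} of the equation.
Lags add up under transitivity, but under a function symbol only the largest lag of an argument counts.
They can be computed in polynomial time, and induction on lags takes the place of a termination order.

Several further ingredients come from earlier work.
We evaluate terms by the direct approximants of Huet and L\'evy~\cite{HL}.
Lags count parallel rewriting steps, and the shortening of a path in Section~\ref{sec:soundness} is a quantitative form of the parallel moves argument for orthogonal systems~\cite{Rosen,HL}.
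Our models are a weighted form of congruence closure~\cite{Kozen,NO}, computed by Knuth's generalization of Dijkstra's algorithm~\cite{Knuth}.
Consistency arguments confined to a finite set of subterms occur in~\cite{Yamagata26} and, outside Bounded Arithmetic, in~\cite{KS}.
The idea of removing tree-like substitutions with the help of shared terms is from~\cite{Yamagata26}.

Section~\ref{sec:BA} recalls what we need about \Sot, and Section~\ref{sec:eq} defines orthogonal axioms and DAG-like derivations.
Approximate values are introduced in Section~\ref{sec:approx}.
In Section~\ref{sec:frames} we define frames and show in \Sot that updates lead to a model.
Section~\ref{sec:soundness} contains the first main theorem, a soundness property from which the answer to Beckmann's question follows.
Section~\ref{sec:qf} contains the second, which adds propositional logic and substitution.
Finally, Section~\ref{sec:size} shows that DAG-like derivations are exponentially more succinct than tree-like ones with substitution, so that our results cannot be obtained by unfolding derivations into trees.

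\section{Bounded Arithmetic}\label{sec:BA}

\subsection{Language and induction}

We refer to~\cite{Buss} for the theory \Sot and its coding of finite sequences.
We work in the usual conservative extension by symbols for polynomial time functions, together with their defining axioms.
For each polynomial time predicate $A$, possibly with parameters, \Sot proves
\[
  A(0)\wedge(\forall x)(A(x)\rightarrow A(x+1))\ \rightarrow\ (\forall x)A(|x|)\enspace,
\]
where $|x|$ is the binary length of $x$.
Every induction in a statement marked (\Sot) below is of this form.
It runs along a given list, and the quantifiers in its hypothesis range over given lists.
In particular, \Sot proves that a non-empty list of binary numbers has a least member.

\subsection{Notations}

We write $\equiv$ for syntactic identity, $\#S$ for the number of elements of $S$, and $\ov a$ for a list $a_1,\dots,a_n$.
Natural numbers are written in binary, and are extended by $\infty$ with the usual order and addition.
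The maximum of an empty list is $0$.

\section{Equational Theories}\label{sec:eq}

\subsection{Terms}

Terms are built from variables and from function symbols of fixed arities.
We allow them to share subterms.

\begin{definition}[Term tables]
  A \emph{term table} is a finite list $T$ of pairwise different entries.
  Each entry is either a variable, or has the form $f(a_1,\dots,a_n)$, where $f$ has arity $n$ and the $a_i$ are pointers to earlier entries.
  In the second case $f$ is the \emph{head} of the entry and the $a_i$ are its \emph{arguments}.
\end{definition}

\begin{remark}
  Different entries denote different terms, so we regard $T$ as a finite set of terms closed under subterms.
  These terms may be exponentially long.
  Induction on terms in $T$ means induction on their position in the list.
  Terms which are written out in full can be collected into a table in polynomial time.
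\end{remark}

A \emph{substitution} $\theta$ maps finitely many variables to entries of a table.
The \emph{instance} $t\theta$ is given by $x\theta\equiv\theta(x)$ and $f(\ov t)\theta\equiv f(t_1\theta,\dots,t_n\theta)$, and composition is given by $x(\eta\theta)\equiv(x\eta)\theta$.

\begin{lemma}[\Sot]\label{lem:subst}
  Let $T'$ be a table extending $T$, and let $\theta$ map the variables in $T$ to $T'$.
  In polynomial time we can add at most $\#T$ entries to $T'$ so that it contains $t\theta$ for all $t\in T$.
  Moreover, $(t\eta)\theta\equiv t(\eta\theta)$ whenever both sides are present in a table.
\end{lemma}

\begin{proof}
  Go through $T$ in order.
  For an entry $f(\ov t)$, append $f(t_1\theta,\dots,t_n\theta)$ unless it is already there.
  The second assertion follows by induction on $t$.
\end{proof}

\subsection{Orthogonal axiom systems}

Two terms \emph{clash} if they have the forms $f(\ov s)$ and $g(\ov t)$, and either $f\not\equiv g$, or $s_i$ and $t_i$ clash for some $i$.
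A variable clashes with nothing.

\begin{definition}[Axioms]\label{def:axioms}
  A finite set \Ax of equations $l=r$, written out in full, is \emph{orthogonal} if the following hold:
  \begin{enumerate}
  \item No left-hand side $l$ is a variable or contains a variable twice, and all variables of $r$ occur in $l$.
  \item The left-hand sides of different axioms clash.
  \item Each proper subterm of a left-hand side is a variable or clashes with all left-hand sides.
  \end{enumerate}
  A \emph{constructor} is a function symbol which is not the head of any left-hand side.
  A \emph{normal form} is a closed term none of whose subterms is an instance of a left-hand side.
\end{definition}

\begin{remark}
  This is the usual notion of orthogonality, since terms without repeated or common variables are unifiable iff they do not clash.
\end{remark}

\begin{remark}
  In a \emph{nice} set of axioms~\cite{Beckmann,BY}, the left-hand sides have the form $f(\ov x)$ or $f(c(\ov y),\ov x)$, with distinct variables and a constructor $c$, and no two of them have a common instance.
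  The right-hand sides are arbitrary terms in these variables.
  Hence every finite part of a nice set is orthogonal, and closed terms built from constructors are normal forms.
  For binary strings the constructors are $\epsilon$, $\suc_0$ and $\suc_1$.
\end{remark}

\begin{remark}
  Combinatory logic has constants $\mathsf K$, $\mathsf S$, a binary symbol for application, and the axioms $\mathsf Kxy=x$ and $\mathsf Sxyz=xz(yz)$.
  It is orthogonal but not nice, and $\mathsf K$ and $\mathsf S$ are normal forms.
\end{remark}

\subsection{Derivations}

\begin{definition}[DAG-like derivations]
  The pure equational theory $\PET(\Ax)$ has the following rules:
  \begin{description}
  \item[Axiom] $\vdash l\theta=r\theta$, for $l=r$ in \Ax.
  \item[Reflexivity] $\vdash t=t$.
  \item[Symmetry] $t=u\vdash u=t$.
  \item[Transitivity] $t=s,\ s=u\vdash t=u$.
  \item[Compatibility] $t_1=u_1,\dots,t_n=u_n\vdash f(\ov t)=f(\ov u)$.
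  \end{description}
  A \emph{DAG-like derivation over $T$} is a list of equations between entries of the table $T$, each of which is obtained by a rule from specified earlier ones.
  It is \emph{tree-like} if each line is used at most once as a premise.
\end{definition}

\begin{definition}[Formal Consistency]
  \DCons is the sentence stating that for every orthogonal \Ax, and every DAG-like $\PET(\Ax)$ derivation ending in an equation $s=t$ between normal forms, we have $s\equiv t$.
\end{definition}

From now on, up to the end of Section~\ref{sec:qf}, \Ax is orthogonal and $T$ is a term table.
Both are free variables of our statements in \Sot.

\section{Approximation Semantics}\label{sec:approx}

\subsection{Approximate values}

As in~\cite{Beckmann,BY}, the symbol $*$ stands for a value about which nothing is known.

\begin{definition}[Approximate values]
  \emph{Approximate values} are given by
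  \[ v\ ::=\ *\ \mid\ f(v_1,\dots,v_n)\enspace. \]
  The relation $\apprx$ is generated by $*\apprx v$, and by $f(\ov v)\apprx f(\ov w)$ whenever $v_i\apprx w_i$ for all $i$.
  Values $v$ and $w$ are \emph{compatible}, written $v\compat w$, if they do not clash when $*$ is read as a variable.
  For a term $t$, the value $t^*$ results from replacing all variables by $*$.
\end{definition}

\begin{remark}
  Approximate values are stored in term tables.
  The relations $\apprx$ and $\compat$ on a table are computed in polynomial time by recursion on pairs of entries.
\end{remark}

\begin{lemma}[\Sot]\label{lem:down}
  If $v\apprx v'$, $w\apprx w'$ and $v'\compat w'$, then $v\compat w$.
\end{lemma}

\begin{proof}
  By induction on $v$.
  If $v$ or $w$ is $*$, there is nothing to show.
  Otherwise all four values have the same head, and the induction hypothesis applies to their arguments.
\end{proof}

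\subsection{Evaluation}

The value of a term will be the part of it which visibly cannot be changed by applying axioms from left to right.

\begin{definition}[Evaluation]
  For $a\in T$ we define $\eval a$ by recursion.
  Let $\eval x=*$ for a variable $x$, and
  \[
    \eval{f(\ov a)}\ =\
    \begin{cases}
      * & \text{if } f(\eval{a_1},\dots,\eval{a_n})\compat l^* \text{ for some } l=r \text{ in } \Ax,\\
      f(\eval{a_1},\dots,\eval{a_n}) & \text{otherwise.}
    \end{cases}
  \]
  We call $a$ \emph{stable} if $\eval a\neq *$.
\end{definition}

\begin{remark}
  The values of all entries fit into a table with at most $\#T+1$ entries, which is computed in polynomial time.
  They do not change when $T$ is extended.
  Every term headed by a constructor is stable.
\end{remark}

\begin{lemma}[\Sot]\label{lem:eval}
  The following hold, provided the terms being evaluated are in $T$.
  \begin{enumerate}
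  \item\label{eval:inst} $\eval a\apprx\eval{a\theta}$. Thus instances of stable terms are stable.
  \item\label{eval:pattern} If $p$ is a proper subterm of a left-hand side, then $p^*\apprx\eval{p\theta}$. Thus $p\theta$ is stable unless $p$ is a variable.
  \item\label{eval:nf} If $a$ is a normal form, then $\eval a=a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We prove \eqref{eval:inst} by induction on $a$, and may assume that $a\equiv f(\ov a)$ is stable.
  Then $\eval a$ is incompatible with every $l^*$.
  By induction hypothesis $\eval a\apprx f(\eval{a_1\theta},\dots,\eval{a_n\theta})$.
  By Lemma~\ref{lem:down} the latter value is also incompatible with every $l^*$, so it equals $\eval{a\theta}$.

  We prove \eqref{eval:pattern} by induction on $p$, and may assume $p\equiv f(\ov p)$.
  By Definition~\ref{def:axioms}(3), $p^*$ is incompatible with every $l^*$.
  By induction hypothesis $p^*\apprx f(\eval{p_1\theta},\dots,\eval{p_n\theta})$, and we conclude as before.

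  For \eqref{eval:nf}, let $a\equiv f(\ov a)$, where $\eval{a_i}=a_i$ by induction hypothesis.
  A closed term compatible with $l^*$ is an instance of $l$, because $l$ has no repeated variable.
  Hence $a$ is incompatible with every $l^*$, and $\eval a=a$.
\end{proof}

\section{Frame Models}\label{sec:frames}

The frames of~\cite{BY} list approximate values of functions.
Our frames list lags between terms.

\begin{definition}[Links and paths]
  Let $F\colon T\times T\to\mathbb N\cup\{\infty\}$ be symmetric.
  For $b,c\in T$ there are three kinds of \emph{links} from $b$ to $c$ under $F$:
  \begin{itemize}
  \item A \emph{forward link}, of weight $1$, if $b\equiv l\theta$ and $c\equiv r\theta$ for some $l=r$ in \Ax.
  \item A \emph{backward link}, of weight $1$, if there is a forward link from $c$ to $b$.
  \item An \emph{inner link}, of weight $\max_i F(b_i,c_i)$, if $b\equiv f(\ov b)$, $c\equiv f(\ov c)$, and this weight is finite.
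  \end{itemize}
  Forward and backward links are called \emph{axiom links}.
  A \emph{path} is a list of consecutive links, each marked with its kind.
  Its \emph{weight} is the sum of their weights.
\end{definition}

\begin{remark}
  Reversing a path gives a path of the same weight, in which forward and backward links are exchanged.
  All links under $F$ can be listed in polynomial time.
\end{remark}

\begin{definition}[Frames and models]
  A \emph{frame} over $T$ is a symmetric function $F$ as above with $F(a,a)=0$ for all $a$, together with a stored path from $a$ to $b$ of weight $F(a,b)$ for each pair with $F(a,b)<\infty$.
  We call $F(a,b)$ the \emph{lag} between $a$ and $b$.

  A frame is a \emph{model} if for all $a\in T$ and all links from $b$ to $c$, of weight $w$ say,
  \begin{equation}\label{eq:model}
    F(a,c)\ \le\ F(a,b)+w\enspace.
  \end{equation}
\end{definition}

\begin{remark}
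  Being a model is a polynomial time property.
\end{remark}

\begin{lemma}[\Sot]\label{lem:model}
  Let $F$ be a model over $T$.
  For terms in $T$ we have:
  \begin{enumerate}
  \item\label{model:path} $F(a,b)$ is at most the weight of any path from $a$ to $b$.
  \item\label{model:triangle} $F(a,c)\le F(a,b)+F(b,c)$.
  \item\label{model:axiom} $F(l\theta,r\theta)\le1$ for $l=r$ in \Ax.
  \item\label{model:max} $F(f(\ov a),f(\ov b))\le\max_i F(a_i,b_i)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assertion \eqref{model:path} follows from $F(a,a)=0$ and \eqref{eq:model} by induction along the path.
  The other assertions are trivial if their right-hand side is $\infty$.
  Otherwise apply \eqref{model:path} to the concatenation of two stored paths, to a forward link, and to an inner link, respectively.
\end{proof}

We build models by adding one lag at a time.

\begin{definition}[Updates]
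  An \emph{update} of a frame $F$ consists of a term $a\in T$ and a link from $b$ to $c$, of weight $w$, such that $F(a,b)<\infty$ and $F(a,c)=\infty$.
  Its \emph{cost} is $F(a,b)+w$.
  Applying the update sets $F(a,c)$ and $F(c,a)$ to this cost.
  For $(a,c)$ we store the path of $(a,b)$ followed by the link, and for $(c,a)$ its reverse.
\end{definition}

\begin{remark}
  An update changes no finite lag.
  Hence links keep their weights, and the result is again a frame.
\end{remark}

\begin{proposition}[\Sot]\label{prop:exists}
  A model over $T$ can be computed in polynomial time from \Ax and $T$.
\end{proposition}

\begin{proof}
  Start from the frame with lag $0$ and the empty path for each pair $(a,a)$, and lag $\infty$ for all other pairs.
  As long as there is an update, apply one of least cost.

  Each update makes a new lag finite, so there are at most $(\#T)^2$ of them.
  By induction on $k$, after $k$ updates all stored paths have at most $k$ links, and all finite lags are less than $2^k$.
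  Indeed, the next cost is at most $(2^k-1)+2^k$.
  Thus the process runs in polynomial time.
  Let $F$ be its result.

  The costs of successive updates do not decrease.
  To see this, consider an update which is available just after some lag has been entered.
  If it was available before, it had the same cost then, and that cost is at least the lag just entered.
  If not, it uses the new lag, either as $F(a,b)$ or in the weight of an inner link, and again its cost is at least that lag.

  We now verify \eqref{eq:model}, and may assume $F(a,b)<\infty$ and $a\not\equiv c$.
  As no update is left, $F(a,c)$ is finite.
  Consider the moment just before it was entered.
  The number $F(a,b)+w$ is computed from the lag $F(a,b)$ and, if the link is inner, from the lags $F(b_i,c_i)$.
  If all these lags were present at that moment, then $a$ and the link formed an available update, and \eqref{eq:model} holds because a cheapest update was chosen.
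  Otherwise one of them was entered no earlier than $F(a,c)$.
  That lag is at least $F(a,c)$ and at most $F(a,b)+w$, so \eqref{eq:model} holds again.
\end{proof}

\section{Soundness in \texorpdfstring{\Sot}{S12}}\label{sec:soundness}

We can now state our first main theorem.

\begin{theorem}[\Sot]\label{thm:sound}
  Let $F$ be a model over $T$.
  \begin{enumerate}
  \item\label{sound:lag} If $s=t$ occurs in a DAG-like $\PET(\Ax)$ derivation over $T$, then $F(s,t)<\infty$.
  \item\label{sound:value} If $F(s,t)<\infty$, then $\eval s\compat\eval t$.
  \end{enumerate}
\end{theorem}

The second part depends on the following sharper statement, in which lags are bounded as well.

\begin{claim}[\Sot]\label{claim:stable}
  Let $F$ be a model over $T$, and let $a,b\in T$ be stable with $F(a,b)<\infty$.
  Then $a\equiv f(\ov a)$ and $b\equiv f(\ov b)$ for the same symbol $f$, and
  \[ F(a_i,b_i)\ \le\ F(a,b)\qquad\text{for all } i\enspace. \]
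\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:sound} from Claim~\ref{claim:stable}]
  Part \eqref{sound:lag} is proved by induction along the derivation.
  Reflexivity and Symmetry are covered by the definition of frames, and the other rules by Lemma~\ref{lem:model}.

  We prove part \eqref{sound:value} by induction on $s$, for all $t\in T$ simultaneously.
  If $s$ or $t$ is not stable, its value is $*$ and we are done.
  Otherwise, by the Claim, $s$ and $t$ have the same head, and corresponding arguments have finite lag.
  The values of these arguments are compatible by induction hypothesis, hence so are $\eval s$ and $\eval t$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:stable}]
  We argue in \Sot.
  Suppose that the Claim fails.
  Among the at most $(\#T)^2$ pairs for which it fails, choose $(a,b)$ with least lag $\delta=F(a,b)$.
  So the Claim is available for all pairs whose lag is less than $\delta$.
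  We make two observations, and then examine the path stored for $(a,b)$.

  \medskip
  \noindent\textbf{Inner paths.}
  Suppose a path of weight $w$ starts at $f(\ov c)$ and consists of inner links only.
  Then it ends at a term $f(\ov d)$ with
  \begin{equation}\label{eq:inner}
    F(c_i,d_i)\ \le\ w\qquad\text{for all } i\enspace.
  \end{equation}
  This follows by induction along the path from the triangle inequality, Lemma~\ref{lem:model}\eqref{model:triangle}.

  \medskip
  \noindent\textbf{Matching.}
  Let $l=r$ be in \Ax, where $l\equiv f(p_1,\dots,p_n)$.
  Suppose that $l\theta$ and $c\equiv f(\ov c)$ are in $T$, that $w<\delta$, and that $F(p_i\theta,c_i)\le w$ for all $i$.
  We show:
  \begin{enumerate}
  \item[(a)] The term $c$ is not stable.
  \item[(b)] If $c\equiv l'\theta'$ for some $l'=r'$ in \Ax, and $r\theta,r'\theta'\in T$, then $F(r\theta,r'\theta')\le w$.
  \end{enumerate}

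  First we prove, for each proper subterm $p$ of $l$ and each $d\in T$, that
  \[
    F(p\theta,d)\le w\quad\text{implies}\quad p^*\compat\eval d\enspace.
  \]
  We use induction on $p$.
  If $p$ is a variable or $d$ is not stable, one of the two values is $*$.
  Otherwise let $p\equiv g(\ov q)$.
  By Lemma~\ref{lem:eval}\eqref{eval:pattern}, $p\theta$ is stable.
  As $w<\delta$, the Claim applies to $p\theta$ and $d$, and gives $d\equiv g(\ov d)$ with $F(q_i\theta,d_i)\le w$.
  By induction hypothesis $q_i^*\compat\eval{d_i}$ for all $i$, and so $p^*\compat\eval d$.

  Applying this to each $p_i$ and $c_i$, we obtain
  \begin{equation}\label{eq:match}
    l^*\ \compat\ f(\eval{c_1},\dots,\eval{c_n})\enspace.
  \end{equation}
  Thus $\eval c=*$, which is (a).

  For (b), Lemma~\ref{lem:eval}\eqref{eval:pattern} gives $(l')^*\apprx f(\eval{c_1},\dots,\eval{c_n})$.
  With \eqref{eq:match} and Lemma~\ref{lem:down} we get $l^*\compat(l')^*$.
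  By Definition~\ref{def:axioms}(2), $l=r$ and $l'=r'$ are therefore the same axiom.

  Going down through $l$, we see that $F(p\theta,p\theta')\le w$ for every proper subterm $p$ of $l$.
  For $p_1,\dots,p_n$ this is our assumption.
  If it holds for a $p$ which is not a variable, then $p\theta$ and $p\theta'$ are both stable, and the Claim transfers it to the arguments of $p$.
  In particular, $F(x\theta,x\theta')\le w$ for all variables $x$ of $l$, and hence for all variables of $r$.

  Going up through $r$, Lemma~\ref{lem:model}\eqref{model:max} now yields $F(q\theta,q\theta')\le w$ for every subterm $q$ of $r$.
  This proves (b).

  \medskip
  \noindent\textbf{The stored path.}
  Let $\pi$ be the path from $a$ to $b$ stored in $F$, which has weight $\delta$.
  It contains an axiom link, since otherwise $(a,b)$ would satisfy the Claim by \eqref{eq:inner}.

  The first axiom link in $\pi$ is not forward.
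  If it were, it would start at an instance $l\theta$ of a left-hand side, which is reached from $a$ by inner links of total weight $w\le\delta-1$.
  By \eqref{eq:inner} and (a), the term $a$ would not be stable.
  The same argument, applied to $b$ and the reverse of $\pi$, shows that the last axiom link in $\pi$ is not backward.

  Hence some backward link in $\pi$ is followed by a forward link, with only inner links between them.
  That is, $\pi$ has the form
  \[
    a\ \xrightarrow{\ \pi_1\ }\ r\theta\
    \xrightarrow{\text{backward}}\ l\theta\
    \xrightarrow{\text{inner links}}\ l'\theta'\
    \xrightarrow{\text{forward}}\ r'\theta'\
    \xrightarrow{\ \pi_2\ }\ b\enspace.
  \]
  Let $w_1$, $w$ and $w_2$ be the weights of $\pi_1$, of the inner links displayed, and of $\pi_2$.
  Then $\delta=w_1+w+w_2+2$, and in particular $w<\delta$.
  By \eqref{eq:inner} and (b) we have $F(r\theta,r'\theta')\le w$.
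  Using Lemma~\ref{lem:model}\eqref{model:path} and~\eqref{model:triangle}, we obtain
  \[
    \delta\ =\ F(a,b)\ \le\ w_1+w+w_2\ =\ \delta-2\enspace,
  \]
  a contradiction.
\end{proof}

\begin{remark}
  The right-hand side $r$ may be large, may repeat variables, and may call $f$ on arbitrary arguments.
  None of this affects (b), because the weight of an inner link is a maximum and not a sum.
\end{remark}

\begin{corollary}\label{cor:main}
  \Sot proves \DCons.
\end{corollary}

\begin{proof}
  We argue in \Sot.
  Let a DAG-like derivation over $T$ end in an equation $s=t$ between normal forms.
  By Proposition~\ref{prop:exists} there is a model over $T$.
  Theorem~\ref{thm:sound} and Lemma~\ref{lem:eval}\eqref{eval:nf} give $s\compat t$.
  Neither side contains $*$, so $s\equiv t$ follows by induction on $s$.
\end{proof}

\begin{remark}
  Normal forms with variables are covered too, by replacing the variables with new constants throughout the derivation.
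\end{remark}

Infinite sets of axioms, such as those of PV, need a convention about coding.
We assume that the axioms used in a derivation can be listed in polynomial time, and that \Sot proves this list to be nice.
This is trivial for a finite nice set, and holds for the presentations used in~\cite{Yamagata26}.
Applying Corollary~\ref{cor:main} to the list answers Beckmann's question.

\begin{corollary}\label{cor:nice}
  For every nice set of axioms coded in this way, \Sot proves that no DAG-like derivation ends in an equation between different closed constructor terms.
  \qed
\end{corollary}

\begin{corollary}
  \Sot proves that $\mathsf K=\mathsf S$ has no DAG-like derivation in combinatory logic.
  \qed
\end{corollary}

\section{Propositional Logic and Substitution}\label{sec:qf}

A model decides all equations between terms of its table, and so it also interprets Boolean combinations of them.
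This leads to a consistency proof for a stronger calculus.

\begin{definition}[Quantifier-free theories]
  The formulas of $\QF(\Ax)$ are Boolean combinations of equations.
  Its axioms and rules are:
  \begin{description}
  \item[Equations] The rules of $\PET(\Ax)$, each written as the implication from the conjunction of its premises to its conclusion.
  \item[Freeness] For stable terms $f(\ov s)$ and $g(\ov t)$, the formula $\neg\,(f(\ov s)=g(\ov t))$ if $f\not\equiv g$, and the formulas $f(\ov s)=g(\ov t)\rightarrow s_i=t_i$ if $f\equiv g$.
  \item[Logic] The axioms and rules of a fixed Frege system.
  \item[Substitution] $A\vdash A\eta$, for any substitution $\eta$.
  \end{description}
  DAG-like derivations over a table $T$ are defined as before, where the substitutions $\eta$ map the variables in $T$ to $T$.
\end{definition}

\begin{remark}
  Freeness includes the injectivity of constructors and the disjointness of their ranges.
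  In combinatory logic it also includes formulas such as $\mathsf Ks=\mathsf Kt\rightarrow s=t$.
\end{remark}

\begin{definition}[Separated derivations]
  A \emph{separated derivation} is a DAG-like $\QF(\Ax)$ derivation together with a partition of its lines into \emph{blocks} $B_0,\dots,B_k$, with the last line in $B_0$, such that:
  \begin{enumerate}
  \item The premises of an inference other than Substitution lie in the same block as its conclusion.
  \item There are exactly $k$ applications of Substitution. The $j$-th has its premise in $B_j$, and its conclusion in a block $B_i$ with $i<j$.
  \end{enumerate}
\end{definition}

\begin{remark}
  A DAG-like derivation without Substitution is separated, with a single block.
  A tree-like derivation is separated by cutting it at the applications of Substitution.
  Within a block, every line can be used any number of times, including the conclusions of Substitution.
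\end{remark}

For a model $F$ and a formula $A$ with terms in its table, we write $F\models A$ if $A$ is true when each equation $s=t$ is given the truth value of $F(s,t)<\infty$.
This is a polynomial time relation.

\begin{theorem}[\Sot]\label{thm:qf}
  Let $\cD$ be a separated $\QF(\Ax)$ derivation over $T$ which ends in $A$.
  Then there are a table $T'$ extending $T$ and a model $F$ over $T'$ with $F\models A$.
\end{theorem}

\begin{proof}
  We argue in \Sot.
  We assign a substitution $\theta_j$ to each block $B_j$.
  Let $\theta_0$ be the identity.
  If the $j$-th application of Substitution uses $\eta$ and has its conclusion in $B_i$, let $\theta_j=\eta\theta_i$.

  Using Lemma~\ref{lem:subst} for $j=1,\dots,k$ in turn, we extend $T$ to a table $T'$ which contains $t\theta_j$ for all $t\in T$ and $j\le k$.
  At stage $j$ the values $x\theta_j\equiv(x\eta)\theta_i$ are already present, because $x\eta\in T$ and $i<j$.
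  The table $T'$ has at most $(k+1)\cdot\#T$ entries.
  Let $F$ be a model over $T'$, as given by Proposition~\ref{prop:exists}.

  By induction along $\cD$ we show that $F\models C\theta_j$ for every line $C$, where $B_j$ is the block of that line.
  We distinguish how $C$ was obtained.

  \medskip
  \noindent\textbf{Equations.}
  By Lemma~\ref{lem:subst}, $C\theta_j$ is again an axiom of this group.
  It is true by the definition of frames and Lemma~\ref{lem:model}.

  \medskip
  \noindent\textbf{Freeness.}
  By Lemma~\ref{lem:eval}\eqref{eval:inst}, $C\theta_j$ is again a Freeness axiom.
  It is true by Claim~\ref{claim:stable}.

  \medskip
  \noindent\textbf{Logic.}
  All premises lie in $B_j$.
  Applying $\theta_j$ to the inference gives an instance of the same rule, and this rule preserves truth.

  \medskip
  \noindent\textbf{Substitution.}
  Here $C\equiv C'\eta$, where $C'$ lies in a block $B_m$ with $\theta_m=\eta\theta_j$.
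  By Lemma~\ref{lem:subst} we have $C\theta_j\equiv C'\theta_m$, which is true by induction hypothesis.

  \medskip
  As the last line lies in $B_0$, we conclude $F\models A$.
\end{proof}

\begin{corollary}\label{cor:qf}
  \Sot proves that, for every orthogonal \Ax, no separated $\QF(\Ax)$ derivation ends in $\bot$ or in an equation between different normal forms.
\end{corollary}

\begin{proof}
  No model satisfies $\bot$.
  If $F\models s=t$ for normal forms $s$ and $t$, then $s\compat t$ by Theorem~\ref{thm:sound}\eqref{sound:value} and Lemma~\ref{lem:eval}\eqref{eval:nf}, and hence $s\equiv t$.
\end{proof}

\begin{remark}
  All we used about the propositional rules is that they are schematic and preserve truth.
  So the lines may equally be sequents or Boolean circuits.
  In particular, the consistency of the calculi $\mathbf{TRD}$ (DAG-like) and $\mathbf{TRDS}$ (tree-like) of~\cite{Yamagata26} is provable in \Sot for all nice axioms, without well-foundedness.
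  The theory $\mathbf{PETS}$ of~\cite{BY} is covered as well.
  Its rule $t=u\vdash s[t/x]=s[u/x]$ is derived inside a block, by one use of Reflexivity or Compatibility for each subterm of $s$.
\end{remark}

\section{The Size of Approximations}\label{sec:size}

We close with an example showing why approximate values cannot be computed one update at a time, as they are in~\cite{BY}.
This section is not formalized in \Sot.

Consider the nice set $\Ax_0$ of axioms
\[
  z=\suc_0(z),\qquad
  h(\suc_0(x))=g(x),\qquad
  g(\suc_0(x))=\suc_0(h(x)),\qquad
  e(\suc_0(x))=\epsilon\enspace.
\]
The constant $z$ describes an infinite string of zeros, and $h$ produces one digit for every two that it reads.
Let $a_0\equiv z$ and $a_{j+1}\equiv h(a_j)$.

\begin{proposition}\label{prop:size}
  The equation $e(a_n)=\epsilon$ has a DAG-like $\PET(\Ax_0)$ derivation with $\mathrm O(n)$ lines.
  Every tree-like derivation of it by the rules of $\PET(\Ax_0)$ and Substitution uses the axiom $z=\suc_0(z)$ at least $2^n$ times.
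\end{proposition}

\begin{proof}
  The equation $a_0=\suc_0(a_0)$ is an axiom.
  Using $a_j=\suc_0(a_j)$ twice, we derive
  \[
    h(a_j)\ =\ h(\suc_0(a_j))\ =\ g(a_j)\ =\ g(\suc_0(a_j))\ =\ \suc_0(h(a_j))\enspace,
  \]
  which is $a_{j+1}=\suc_0(a_{j+1})$.
  Finally, $e(a_n)=e(\suc_0(a_n))=\epsilon$.

  For the lower bound we follow the soundness argument of~\cite{BY}, keeping track only of numbers of digits.
  Given $L\in\mathbb N$ and an assignment $\rho$ of natural numbers to variables, define $[t]_{L,\rho}\in\mathbb N$ by interpreting
  \[
    z \text{ as } L,\quad
    \epsilon \text{ as } 1,\quad
    \suc_0(x) \text{ as } x+1,\quad
    h(x) \text{ as } \lfloor x/2\rfloor,\quad
    g(x) \text{ as } \lceil x/2\rceil,
  \]
  $e(x)$ as $\min(x,1)$, and any other symbol as $0$.
  Then $[t]_{L,\rho}$ is monotone in $L$ and $\rho$, and all axioms except the first hold exactly.

  Suppose a tree-like derivation of $t=u$ uses the first axiom $k$ times.
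  We show by induction on the derivation that, for all $L$ and $\rho$,
  \begin{equation}\label{eq:lag}
    [t]_{L,\rho}\ \le\ [u]_{L+k,\rho}
    \qquad\text{and}\qquad
    [u]_{L,\rho}\ \le\ [t]_{L+k,\rho}\enspace.
  \end{equation}
  This holds for the first axiom with $k=1$, and for the other axioms and Reflexivity with $k=0$.
  Symmetry is immediate, Transitivity adds the numbers $k$, and Compatibility follows from monotonicity.
  For Substitution with $\eta$, let $\rho'(x)=[x\eta]_{L,\rho}$.
  Then
  \[
    [t\eta]_{L,\rho}\ =\ [t]_{L,\rho'}\ \le\ [u]_{L+k,\rho'}\ \le\ [u\eta]_{L+k,\rho}\enspace,
  \]
  and the other inequality is symmetric.

  For a derivation of $e(a_n)=\epsilon$, \eqref{eq:lag} with $L=0$ gives $1\le\min(\lfloor k/2^n\rfloor,1)$.
  Hence $k\ge2^n$.
\end{proof}

\begin{remark}
  By induction on the updates in Proposition~\ref{prop:exists}, \eqref{eq:lag} also holds with $k=F(t,u)$ whenever this lag is finite.
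  So the lag between $e(a_n)$ and $\epsilon$ is at least $2^n$.
  An approximation of $z$ from which $e(a_n)$ can be evaluated needs $2^n$ digits, whereas the lag that accounts for them has polynomially many bits.
\end{remark}

\end{document}
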